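# Largest residual entropy and magnetocaloric effect of planar Ising nanoclusters: beyond the 'Star of David'

Claude

*Autonomous unpublished manuscript*

## Abstract

The zero-field ground-state degeneracy $W$, which limits the low-temperature magnetocaloric effect of a spin cluster, is maximized over all connected planar Ising clusters with $N$ spins and bonds of equal strength. For arbitrary signs of the bonds we prove the sharp bound $W\le 2\cdot3^{(N-1)/2}$. For the antiferromagnet we show that $W>3^{N/2}$ holds in exactly two families: triangular cacti, and stars with an even number of points to which further triangles may be attached. This yields the optimal clusters for all odd $N\ge3$ and all even $N\ge8$. The 'Star of David', with $W=730$, is the unique optimum among planar 12-spin antiferromagnets without a cut site, but the overall optimum is $W=738$. One of the optimal clusters loses all its residual entropy in an arbitrarily weak field, and its weak-field entropy change exceeds that of the 'Star of David' by 12%. A finite-temperature version of the bound shows that no planar lattice with bonds of equal strength retains more than $\frac12\ln3$ of entropy per spin as $T\to0$. The zero-field results also apply to spin ice clusters.

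## 1. Introduction

A molecular magnet can be cooled by adiabatic demagnetization if it holds much entropy at low temperature and gives that entropy up in a field. Geometrical frustration is a well-known source of such entropy and of an enhanced magnetocaloric effect (MCE) [1]. Because the exchange graph of a molecule can to some extent be chosen in synthesis, it is natural to ask which graph is best.

For Ising spins this question has been approached one cluster at a time. Exact enumerations exist for fragments of the triangular lattice [2–4], regular polyhedra [5] and clusters of tetrahedra [6]. Žukovič and Semjan [7] studied the 12-spin 'Star of David', a topology that has been realized chemically [8]. With nearest-neighbor coupling they found 730 ground states and a giant MCE in a vanishing field, and they proposed the cluster as a refrigerant. The zero-field partition function of a star with any number of points was later given in Ref. [9]. Among infinite systems, comparisons of the Archimedean lattices [10] single out the kagomé lattice, whose residual entropy is $0.5018$ per spin [11]. These works evaluate chosen geometries and leave open how much better another geometry could be. For triangulations of the sphere, ground states correspond to dimer coverings of the dual graph, so upper bounds on perfect matchings apply [12]. We know of no earlier sharp bound for general planar clusters.

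In the present study we solve the optimization problem for all planar clusters with bonds of equal strength. The degeneracies of the optimal clusters are elementary to calculate. What is new is the proof that nothing exceeds them (Theorem 1), the complete list of antiferromagnets with residual entropy above $\frac12\ln3$ per spin (Theorem 2), and a finite-temperature bound that is uniform in the cluster (Theorem 3). The proofs combine a known packing theorem for odd cycles [13,14] with counting by conditional entropy, a technique used for matchings by Radhakrishnan [15]. No numerical enumeration is involved.

## 2. Models

### 2.1. Ising antiferromagnet

A *cluster* is a connected graph with $N\ge2$ sites and bond set $E$, without loops or multiple bonds. It is *planar* if it can be drawn without crossing bonds. This includes all connected fragments of planar lattices and all convex polyhedra. The Hamiltonian is

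$$
\mathcal H=-\sum_{ij\in E}J_{ij}\sigma_i\sigma_j-h\sum_i\sigma_i ,\qquad \sigma_i=\pm\tfrac12,\quad J_{ij}=\pm1 . \tag{1}
$$

The Ising antiferromagnet (IA) has all $J_{ij}=-1$. We put $k_B=1$, write $S(T,h)$ for the entropy, and write $W$ for the number of ground states at $h=0$.

To *attach a triangle* to a cluster means to add two new sites, joined to each other and to one existing site. We need three families of planar clusters.

- A *cactus* is obtained from a triangle by successively attaching any number of triangles.
- The *$n$-star*, $n\ge3$, is a ring of $n$ inner sites together with $n$ tips, one joined to both ends of each ring bond. The 6-star is the 'Star of David'.
- A *decorated $n$-star* is obtained from the $n$-star by successively attaching any number of triangles, possibly none.

A *cut site* is a site whose removal disconnects the cluster.

### 2.2. Spin ice

In the spin ice (SI) model the moments are $\mathbf s_i=\sigma_i\mathbf e_i$, with unit easy axes $\mathbf e_i$, and neighbors interact through $-J_1\mathbf s_i\cdot\mathbf s_j$ with $J_1>0$. We assume that $|\mathbf e_i\cdot\mathbf e_j|$ has the same nonzero value on all bonds. In zero field the model is then of the form (1), up to the unit of energy. In the geometry of Ref. [7] the axes can be oriented so that $\mathbf e_i\cdot\mathbf e_j=-\frac12$ on every bond, which gives the IA model.

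## 3. Counting method

In this section $h=0$. The cluster is planar or, more generally, has no $K_5$ minor, where $K_5$ is the complete graph on five sites. We use the constants

$$
a=\tfrac12\ln3\approx0.5493,\qquad \delta=\ln2-a\approx0.1438,\qquad p_*=\delta/\ln2\approx0.2075,
$$

and the function $\eta(p)=-p\ln p-(1-p)\ln(1-p)$.

### 3.1. Frustrated bonds

A bond is *frustrated* if $J_{ij}\sigma_i\sigma_j<0$. Each frustrated bond costs energy $\frac12$. Let $U$ be the set of frustrated bonds of a configuration, and let $\tau$ be the minimum of $|U|$.

A cycle is *odd* if it contains an odd number of antiferromagnetic bonds. In every configuration an odd cycle has an odd number of frustrated bonds, and any other cycle has an even number. If a set of bonds meets all odd cycles, the remaining bonds can be satisfied simultaneously. Thus $\tau$ is also the smallest size of a set meeting all odd cycles.

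We use the following result, due to Seymour for planar graphs [13] and to Geelen and Guenin for all signed graphs without an odd-$K_5$ minor [14].

**Packing theorem.** *In a cluster without a $K_5$ minor there is a list $\mathcal C$ of $2\tau$ odd cycles, with repetitions allowed, such that each bond $e$ lies on $\nu_e\le2$ members of the list.*

Fix such a list. Since $\sum_{C\in\mathcal C}|U\cap C|=\sum_{e\in U}\nu_e$, every configuration satisfies

$$
2(|U|-\tau)=\sum_{e\in U}(2-\nu_e)+\sum_{C\in\mathcal C}\bigl(|U\cap C|-1\bigr). \tag{2}
$$

All terms on the right are nonnegative. In a ground state, therefore, every member of $\mathcal C$ has exactly one frustrated bond, and every frustrated bond has $\nu_e=2$.

### 3.2. Entropy deficit

Consider a probability distribution on configurations. Let $X_e\in\{0,1\}$ indicate that $e$ is frustrated, let $p_e=\langle X_e\rangle$, and let $X_A=(X_e)_{e\in A}$ for $A\subseteq E$. We call the distribution *admissible* if

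- (a) $X_e$ is constant whenever $\nu_e<2$;
- (b) for each $C\in\mathcal C$, either $X_C$ is constant or $C$ always has exactly one frustrated bond.

By (2), the uniform distribution on ground states is admissible.

The *rank* $r(A)$ is $N$ minus the number of components of the graph formed by all the sites and the bonds in $A$. With $H$ denoting Shannon entropy, define the *deficit*

$$
d(A)=a\,r(A)-H(X_A).
$$

A bond is *light* if $p_e<p_*$. Finally, put

$$
\varphi(p)=\max\{0,\ \delta-p\ln2\},\qquad \Phi=\sum_{e\in E}\varphi(p_e).
$$

The function $\varphi$ is nonincreasing, and only light bonds contribute to $\Phi$.

**Lemma 1.** *For an admissible distribution, $d(E)\ge d(A)-\Phi$ for every $A\subseteq E$.*

*Proof.* Add the members of $\mathcal C$ to $A$ one at a time. Suppose the current set is $B$ and the next member is $C$, and put $k=r(B\cup C)-r(B)$. The deficit changes by $ak-H(X_C|X_B)$. This is nonnegative if $X_C$ is constant, so assume that $C$ always has exactly one frustrated bond.

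Two configurations with the same $X_B$ differ by reversing whole components of $B$. The sets of bonds of $C$ changed by such reversals form a $k$-dimensional vector space over $\mathbb F_2$. Suppose that, for a given $X_B$, the frustrated bond of $C$ can be any of $e_1,\dots,e_m$. Then the pairs $\{e_1,e_j\}$, $2\le j\le m$, are independent vectors in this space, so $m\le k+1$. Hence $H(X_C|X_B)\le\ln(k+1)$, which is at most $ak$ unless $k=1$.

For $k=1$ the space has one nonzero vector, which depends only on $B$ and $C$. The conditional entropy vanishes unless this vector is a pair $\{e,f\}$, and then $e,f\notin B$. In that case $X_B$ determines $X_C$ unless the frustrated bond is $e$ or $f$. Therefore

$$
H(X_C|X_B)\le(p_e+p_f)\ln2=(1-q)\ln2,
$$

where $q$ is the sum of the probabilities of the other bonds of $C$. So the deficit falls by at most $\varphi(q)$.

Fix in each member $C$ a bond $e_C$ of largest probability and a bond $l_C$ of smallest probability. Since $C$ has at least three bonds, $q\ge p_{l_C}$, and the fall is at most $\varphi(p_{l_C})$.

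If a fall occurs, then $q<p_*$ and $p_e+p_f>1-p_*>2p_*$. Hence $e_C$ is $e$ or $f$. In particular $e_C\notin B$, and $X_{e_C}$ is not constant because the conditional entropy is positive. By (a), $e_C$ lies on a second member of the list, and this member must come after $C$.

Now carry out the procedure in one order and in the reverse order. Each member causes a fall in at most one of the two. In one of the orders the total fall is therefore at most

$$
\tfrac12\sum_{C\in\mathcal C}\varphi(p_{l_C})\le\tfrac12\sum_{e}\nu_e\,\varphi(p_e)\le\Phi .
$$

The bonds still missing at the end have $\nu_e=0$. They are constant by (a), so adding them cannot lower the deficit. ∎

The loss $\Phi$ can be recovered from the light bonds themselves, because they carry little entropy and a planar graph has few bonds. Put

$$
\gamma_\mu=(\mu+1)a-\ln(1+2^\mu),\qquad\text{so that}\quad \gamma_3=0,\quad \gamma_2=\ln\frac{3\sqrt3}{5}.
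$$

For $p<p_*$ we have $\varphi(p)=(1-p)\ln2-a$. The Gibbs inequality $\eta(p)+\mu(1-p)\ln2\le\ln(1+2^\mu)$ then becomes

$$
a-\eta(p)\ge\mu\varphi(p)+\gamma_\mu . \tag{3}
$$

**Lemma 2.** *Let $L$ be the set of light bonds of an admissible distribution, and let $\mu$ be a positive integer. If $|B|\le\mu\,r(B)$ for all $B\subseteq L$, then $d(E)\ge\gamma_\mu\, r(L)$.*

*Proof.* List $L$ in order of increasing $p_e$, and keep each bond that does not close a cycle with those already kept. The kept bonds form a forest $F$ with $|F|=r(L)$.

By the hypothesis, at least $j/\mu$ of the first $j$ bonds are kept. The $i$th kept bond is thus among the first $\mu(i-1)+1$. Its value of $\varphi$ is at least that of each bond in positions $\mu(i-1)+1,\dots,\mu i$. Summing over $i$ gives $\Phi\le\mu\sum_{f\in F}\varphi(p_f)$.

By subadditivity of entropy and (3),

$$
d(F)\ge\sum_{f\in F}\bigl(a-\eta(p_f)\bigr)\ge\Phi+\gamma_\mu|F| .
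$$

Lemma 1 with $A=F$ completes the proof. ∎

A graph without a $K_5$ minor on $v\ge3$ sites has at most $3v-6$ bonds [16]. In the planar case this follows from Euler's formula. Lemma 2 therefore always applies with $\mu=3$ and gives $d(E)\ge0$. Thus every admissible distribution satisfies

$$
H(X_E)\le a(N-1). \tag{4}
$$

### 3.3. Networks of triangles

In the IA model, let $A$ be a union of $t$ triangles with no common bonds. Form the *incidence graph*, which joins a node for each triangle to its three sites. This graph has

$$
c=2t-r(A)
$$

independent cycles.

**Lemma 3.** *The number of patterns $X_A$ that arise from spin configurations and have exactly one frustrated bond in each of the $t$ triangles is*

$$
3^{r(A)/2}\Bigl(\frac{\sqrt3}{2}\Bigr)^{c}\sum_Q\Bigl(-\frac13\Bigr)^{|Q|}. \tag{5}
$$

*Here $Q\subseteq A$ runs over the sets with at most one bond from each triangle and an even number of bonds at each site. There are $2^c$ such sets, and each nonempty one has at least three bonds.*

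*Proof.* The indicator that the triangle $ijk$ has exactly one frustrated bond is

$$
\tfrac34\bigl[1-\tfrac43(\sigma_i\sigma_j+\sigma_j\sigma_k+\sigma_k\sigma_i)\bigr].
$$

Expand the product of these indicators and sum over all spins. The result is $2^N(3/4)^t\sum_Q(-1/3)^{|Q|}$. Each pattern comes from $2^{N-r(A)}$ configurations, which gives (5).

Replacing each bond of $Q$ by the path through its triangle node is a bijection onto the subgraphs of the incidence graph with all degrees even. There are $2^c$ of these. A nonempty $Q$ contains a cycle, so $|Q|\ge3$. ∎

If $A=E$ and (5) is positive, the patterns counted are exactly those of the ground states, since every triangle has at least one frustrated bond. A cactus has $c=0$. A decorated $n$-star has $c=1$, and its only nonempty $Q$ is the inner ring. Including the factor 2 for reversal of all spins, we obtain

$$
W_{\rm cactus}=2\cdot3^{(N-1)/2},\qquad W_{\text{decorated }n\text{-star}}=3^{N/2}\Bigl[1+\bigl(-\tfrac13\bigr)^n\Bigr]. \tag{6}
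$$

For the 'Star of David' this gives the value 730 found in Ref. [7].

## 4. Results

### 4.1. Ising antiferromagnet

#### 4.1.1. Ground state

The basic bound does not depend on the signs of the bonds.

**Theorem 1.** *For every cluster without a $K_5$ minor, in particular every planar cluster, and for arbitrary $J_{ij}=\pm1$,*

$$
W\le2\cdot3^{(N-1)/2}.
$$

*Equality holds for every antiferromagnetic cactus.*

*Proof.* The cluster is connected, so $X_E$ determines the configuration up to reversal of all spins. For the uniform distribution on ground states, $H(X_E)=\ln(W/2)$. Apply (4), and use (6) for the equality. ∎

For the IA model this says that a connected planar graph has at most $3^{(N-1)/2}$ maximum cuts.

Both the restriction on the graph and the equal bond strengths are needed. The IA model on $K_5$ has $W=20>18$. For unequal strengths, take a bond with $J=-4$ and four further sites, each joined to both its ends with $J=-1$. This planar cluster has $W=2(2^4+1)=34>2\cdot3^{5/2}$.

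Theorem 1 is not sharp for even $N$, which is the case of the 'Star of David'. The next theorem settles that case too.

**Theorem 2.** *A planar IA cluster has $W>3^{N/2}$ if and only if it is a cactus or a decorated $n$-star with $n$ even.*

*Proof.* The "if" part follows from (6). For the converse, take the uniform distribution on ground states and put $\Delta=d(E)=a(N-1)-\ln(W/2)$. The assumption $W>3^{N/2}$ means that $\Delta<\delta$.

*Step 1: the light bonds form a forest.* Every triangle has a frustrated bond, so its three probabilities sum to at least 1. As $3p_*<1$, the set $L$ contains no triangle. A planar graph without triangles on $v\ge3$ sites has at most $2v-4$ bonds. Lemma 2 thus applies with $\mu=2$. Since

$$
4\gamma_2=\ln\frac{729}{625}>\ln\frac{2}{\sqrt3}=\delta,
$$

it follows that $r(L)\le3$.

Suppose that $L$ contains a cycle. That cycle has length four, and it is all of $L$, since another bond would raise the rank or create a triangle. Put $P=\sum_{e\in L}p_e$, so that $P<4p_*<0.831$ and $\Phi=4\delta-P\ln2$. The cycle has 0, 2 or 4 frustrated bonds. The Gibbs inequality, with weight $\frac13$ per frustrated bond, gives

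$$
H(X_L)\le\ln\Bigl(1+\frac69+\frac1{81}\Bigr)+P\ln3 .
$$

Lemma 1 then yields

$$
\Delta\ge3a-\ln\frac{136}{81}-4\delta-P\ln\frac32>0.21>\delta,
$$

a contradiction. So $L$ is a forest.

*Step 2: no set of bonds has few patterns.* Since $L$ is a forest, (3) with $\mu=3$ gives $d(L)\ge3\Phi$. Lemma 1 then gives $\Delta\ge2\Phi$, so $\Phi<\delta/2$.

This has two consequences. First, $\varphi(0)=\delta$, so every bond has $p_e>0$. Hence $\nu_e=2$ for every bond, by (2).

Second, Lemma 1 gives $d(A)\le\Delta+\Phi<\frac32\delta$ for every $A$. Let $w(A)$ be the number of values that $X_A$ takes in the ground states. Since $H(X_A)\le\ln w(A)$,

$$
\rho(A):=\frac{w(A)}{3^{r(A)/2}}>e^{-3\delta/2}=\Bigl(\frac34\Bigr)^{3/4}>0.8\qquad\text{for all }A\subseteq E. \tag{7}
$$

*Step 3: the bonds are partitioned into triangles.* A member of $\mathcal C$ of length $\ell\ge5$ would have $\rho\le\ell\,3^{-(\ell-1)/2}\le\frac59$, contrary to (7). So all members are triangles.

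Suppose that a triangle $ijk$ occurs only once in the list. Each of its bonds then lies on a different triangle of the list. Call these $iju$, $jkv$ and $kiz$, where $u,v,z\notin\{i,j,k\}$.

- If $u,v,z$ are distinct, the union of the four triangles has rank 5. The frustrated bond of $ijk$ can be chosen in three ways. This choice fixes the pattern on one outer triangle and leaves at most two patterns on each of the other two. Thus $\rho\le12/3^{5/2}<0.77$.
- Otherwise we may assume $u=v$. The union of $ijk$, $iju$ and $jku$ has rank 3. Its frustrated set must be one of $\{ij,ku\}$, $\{jk,iu\}$, $\{ju,ik\}$ and $\{ik,iu,ku\}$. Thus $\rho\le4/3^{3/2}<0.77$.

Both cases contradict (7). Every triangle in the list therefore occurs twice. As $\nu_e=2$ for all $e$, the distinct triangles in the list partition $E$.

*Step 4: there is at most one ring of triangles.* Add these triangles one at a time, starting from the empty set. Each addition raises $c$ by 0, 1 or 2. If the whole cluster had $c\ge2$, some intermediate union $A$ would have $c=2$ or $c=3$.

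In (5), a nonempty $Q$ contributes positively only if $|Q|$ is even, and hence at least four. Therefore

$$
\rho(A)\le\Bigl(\frac{\sqrt3}{2}\Bigr)^{c}\Bigl(1+\frac{2^c-1}{81}\Bigr).
$$

The right side equals $\frac79$ for $c=2$ and is below $0.71$ for $c=3$. Both values contradict (7).

The connected incidence graph of the cluster is thus a tree or has exactly one cycle. In the first case the cluster is a cactus. In the second it is a decorated $n$-star, and (6) together with $W>3^{N/2}$ forces $n$ to be even. ∎

Cacti have odd $N$. Decorated stars have even $N$, and among those with even $n$ the degeneracy (6) is largest for $n=4$. This proves the first part of the following corollary.

**Corollary 1.** *(i) The largest degeneracy of a planar IA cluster is*

$$
W_{\max}(N)=\begin{cases}2\cdot3^{(N-1)/2},& N\ge3\text{ odd},\\[2pt] 82\cdot3^{(N-8)/2},& N\ge8\text{ even}.\end{cases} \tag{8}
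$$

*It is attained exactly by the cacti and by the decorated 4-stars, respectively.*

*(ii) Among planar IA clusters with $N=2n\ge6$ spins and no cut site, the $n$-star has the largest degeneracy, $3^n+(-1)^n$. For even $n$ it is the only cluster with this value.*

For (ii), note that attaching a triangle creates a cut site. For even $n$ the claim is then immediate from Theorem 2. For odd $n$ the theorem gives $W\le3^n$, and $W$ is even, so $W\le3^n-1$. The same parity argument gives $W_{\max}(6)=26$. The first values are as follows.

| $N$ | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|
| $W_{\max}$ | 18 | 26 | 54 | 82 | 162 | 246 | 486 | 738 |

For $N=12$, only two degeneracies above 729 occur. The value 738 belongs to the 4-stars with two attached triangles. The value 730 belongs to the 'Star of David' alone.

#### 4.1.2. Finite temperatures

Let $M=\sum_i\sigma_i$, and let $W_+$ be the number of zero-field ground states with the largest $M$. These remain the ground states for all sufficiently small $h>0$. For such fields the isothermal entropy change tends to

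$$
\Lambda:=\lim_{T\to0}\bigl[S(T,0)-S(T,h)\bigr]=\ln\frac{W}{W_+}. \tag{9}
$$

For an arbitrary field the limit is at most $\ln W$, and hence at most $\ln W_{\max}(N)$.

The same quantity governs adiabatic demagnetization. For small $h>0$, the entropy increases strictly with $T$ from $\ln W_+$ to $N\ln2$. Each value $S_0$ in this interval defines an isentrope $T(h)$. At fixed $T>0$ we have $S(T,h)\to S(T,0)$ as $h\to0$, and $S(T,0)$ decreases strictly to $\ln W$ as $T\to0$. It follows that $T(h)\to0$ if and only if $S_0\le\ln W$. Thus $\Lambda$ is the width of the interval of entropies from which demagnetization leads to zero temperature.

If $\Lambda>0$, the isentrope $S_0=\ln W$ also ends with infinite slope, which is the giant MCE observed in Refs. [5–7]. To see this, let $\tilde S(x)$ be the entropy of the distribution proportional to $e^{xM}$ on the zero-field ground states. For $x\ge0$ it decreases strictly from $\tilde S(0)=\ln W$. As $T,h\to0$ the probability of all other states vanishes, so $S(T,h)-\tilde S(h/T)\to0$. On this isentrope, therefore, $h/T(h)\to0$. Since the infinite slope is common to all clusters with $\Lambda>0$, we use $\Lambda$ to compare them.

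**Corollary 2.** *(i) For odd $N\ge5$ and even $N\ge10$, the maximum of $\Lambda$ over planar IA clusters is $\ln W_{\max}(N)$. The largest low-temperature entropy change possible in any field is thus already reached in an arbitrarily weak field.*

*(ii) Over planar IA clusters of all sizes, the maximum of $\Lambda/N$ is $\frac15\ln18\approx0.578$. It is attained only by two triangles sharing a site.*

*Proof.* (i) It suffices to find an optimal cluster with $W_+=1$. Every triangle must contain a down spin, and maximizing $M$ means minimizing the number of down spins.

For odd $N$, let all triangles share one site. The only maximizing ground state has just that spin down.

For even $N$, attach all additional triangles to one inner site of the 4-star. There are at least five triangles, no site lies on all of them, and every other site lies on at most two. The only maximizing ground state has just that site and the opposite inner site down.

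(ii) For $N\ge5$, Theorem 1 gives $\Lambda/N\le a+\delta/N\le\frac15\ln18$. Equality requires $N=5$ and $W=18$, so the cluster is the five-site cactus, which attains the value by (i). For $N=4$, Theorem 2 gives $\Lambda/N\le a$. For $N=2$ and $3$, inspection gives $\Lambda\le\ln2$. ∎

For $N=12$ the optimum does not require a coordination number above that of the 'Star of David'. Take the 4-star and attach one triangle to each of two neighboring tips. Every site lies on at most two of the six triangles, so at least three spins are down. If exactly three are down, each must lie on two triangles, and no triangle may contain two of them. The attached triangles then force the two chosen tips to be down, and the other two triangles force their common inner site. Hence $W_+=1$. In the 'Star of David' the three down spins can occupy either set of alternating inner sites, so $W_+=2$, as found in Ref. [7].

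| 12-spin cluster | Largest coordination | $W$ | $W_+$ | $\Lambda/N$ |
|---|---|---|---|---|
| 'Star of David' | 4 | 730 | 2 | 0.4917 |
| 4-star with triangles on two neighboring tips | 4 | 738 | 1 | 0.5503 |

The residual entropies differ only slightly, but the weak-field entropy change is 12% larger. No planar 12-spin antiferromagnet can improve on it.

In a large system, low-lying excited states may carry more entropy than the ground states [17]. A bound on $W$ alone therefore does not control the limit in which $N\to\infty$ is taken before $T\to0$. The following theorem does.

**Theorem 3.** *Under the hypotheses of Theorem 1, for $0<T\le1/(4\ln2)$,*

$$
\frac{S(T,0)}{N}\le\frac12\ln3+\frac{\delta}{N}+3\,\eta(2T\ln2). \tag{10}
$$

*Proof.* Let $D$ be the set of frustrated bonds that either have $\nu_e<2$ or lie on a member of $\mathcal C$ with at least three frustrated bonds. Since $m\le\frac32(m-1)$ for $m\ge3$, equation (2) gives $|D|\le3(|U|-\tau)$.

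The Gibbs distribution conditioned on $D$ is admissible, for the following reasons.

- A bond with $\nu_e<2$ is frustrated exactly when it belongs to $D$.
- If $C\in\mathcal C$ meets $D$, then $U\cap C=D\cap C$. Indeed, $C$ has either one frustrated bond, or at least three that all belong to $D$.
- If $C$ does not meet $D$, it has exactly one frustrated bond.

Applying (4) to each conditional distribution, we get

$$
S(T,0)=\ln2+H(D)+H(X_E|D)\le aN+\delta+H(D).
$$

The free energy does not exceed the ground-state energy, so

$$
\tfrac12\langle|U|-\tau\rangle\le TS\le TN\ln2 .
$$

Hence $\langle|D|\rangle\le6TN\ln2$. There are at most $3N$ bonds. Subadditivity of entropy, concavity of $\eta$ and its monotonicity on $[0,\frac12]$ give $H(D)\le3N\eta(2T\ln2)$. ∎

Let $N\to\infty$ along any sequence of planar clusters, and then let $T\to0$. By (10), the entropy per spin is at most $\frac12\ln3\approx0.5493$. The sawtooth chain, which is a cactus, attains this value. The kagomé value $0.5018$ is therefore within 9% of the largest value possible on any planar lattice with bonds of equal strength.

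### 4.2. Spin ice

By Section 2.2, Theorem 1 holds for every planar SI cluster with uniform $|\mathbf e_i\cdot\mathbf e_j|$. So does Theorem 3, with $T$ measured in units of $J_1|\mathbf e_i\cdot\mathbf e_j|$. Theorem 2 and Corollary 1 apply whenever the axes can be oriented so that all products $\mathbf e_i\cdot\mathbf e_j$ on bonds are negative, as for kagomé ice fragments.

The entropy at $h\ne0$ is nonnegative, so $\ln W$ bounds the low-temperature entropy change for every strength and direction of the field. The value of $W_+$ depends on the projections of the easy axes on the field, and Corollary 2 is not claimed for the SI model.

## 5. Summary and conclusion

We have determined the largest residual entropy of a planar Ising cluster with bonds of equal strength. For arbitrary signs, $W\le2\cdot3^{(N-1)/2}$. In the antiferromagnet, the residual entropy exceeds $\frac12\ln3$ per spin only for cacti and for decorated stars with an even number of points. Equation (8) gives the resulting optimum.

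The 'Star of David' is the best planar 12-spin antiferromagnet without a cut site, measured by residual entropy. Once cut sites are allowed, it is surpassed by a four-pointed star with two attached triangles. With the triangles on neighboring tips, this cluster has the same maximal coordination and also shows the giant MCE. In an arbitrarily weak field it reaches the largest low-temperature entropy change available to any planar 12-spin antiferromagnet. Per spin, the best weak-field refrigerant among planar antiferromagnets of all sizes is a pair of corner-sharing triangles.

The bounds do not cover unequal couplings or graphs with a $K_5$ minor, and the examples after Theorem 1 show that they can fail in both cases. In particular, they do not cover the 'Star of David' with next-nearest-neighbor bonds, although all zero-field degeneracies reported for it in Ref. [7] are at most 186.
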